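# On the degenerated hard-mode instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the change from sub- to supercritical behaviour at the instability of a single mode in a general one-dimensional parabolic system. The mode may oscillate or travel, and no inversion symmetry is assumed. Only the real part of the cubic coefficient then vanishes, and the expansion known for the soft mode breaks down. We derive the amplitude equation that replaces it and give formulas for its coefficients. For analytic data we prove error bounds on any time interval on which this equation has an analytic solution. The absolute phase turns out to depend on terms of seventh order.

## 1. Introduction

Close to the onset of an instability, an extended system is usually described by a Ginzburg–Landau equation. Error estimates for this reduction are classical [2,3] and have recently been extended to fully nonlinear systems [4]. Where the instability changes from sub- to supercritical, the cubic term no longer saturates the amplitude and terms of fifth order are needed.

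Just, Matthäus and Sauermann [1] treated this transition for a soft mode in a general inversion symmetric system. For an amplitude $\varepsilon^{1/2}A(\xi,T)$, with $\xi=\varepsilon x$ and $T=\varepsilon^2t$, they derived

$$\partial_TA=\eta A+ic\,\partial_\xi A+D\partial_\xi^2A+r|A|^2A+s|A|^4A+ig|A|^2\partial_\xi A+id\,A^2\partial_\xi\bar A .\tag{1}$$

Equations of this form were studied in [5,6] and justified by error estimates in [7,8]. The reduction requires the whole cubic coefficient $\rho_3$ to be small. For a hard mode, or without inversion symmetry, $\rho_3$ is complex. At the transition one has $\rho_3=i\beta$, in general with $\beta\ne0$. The phase then turns on the time scale $\varepsilon^{-1}$ at a rate that depends on the amplitude, and spatial derivatives grow secularly. For this reason the derivation in [1] fails in the oscillatory case, which was left open there with only a semi-quantitative approach [9] available.

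We treat this case here. During the time $\varepsilon^{-2}$ the phase advances by $O(\varepsilon^{-1})$, while wavenumber shifts of order $\varepsilon$ already alter the growth rate. The appropriate length is therefore $\varepsilon^{-2}$. We set

$$Y=\varepsilon^2x,\quad T=\varepsilon^2t,\quad \theta=\theta_0+\Theta(Y,T)/\varepsilon,\quad \theta_0=q_cx+\omega_ct,\tag{2}$$

and show that the amplitude $\varepsilon^{1/2}a(Y,T)e^{i\theta}$ of the critical mode obeys

$$\begin{gathered}\partial_Ta=H(k,|a|^2)\,a,\qquad \partial_T\Theta=\omega_1+\beta|a|^2,\qquad k=\partial_Y\Theta,\\ H(k,\varrho)=\eta-ck-Dk^2+(r-\Delta k)\varrho+s\varrho^2 .\end{gathered}\tag{3}$$

Our formal expansion contains (1) as a special case. Its validity for arbitrary $\beta$ is the theorem of section 2.4.

Amplitude–wavenumber equations similar to (3) were obtained heuristically from the subcritical cubic complex Ginzburg–Landau equation, under the name of phase gradient mechanism [10,11]. Periodic patterns at the degenerate point were analysed in [5], and fifth order coefficients for unmodulated waves are given in [12]. In [13] modulation equations are justified for small analytic modulations in a gauge symmetric dissipative system, on a possibly shortened time interval. We know of no earlier justification of a modulation equation at this bifurcation for $\beta\neq0$.

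Our proof uses the complex amplitude with a separate phase of Grenier [14], analytic norms and exponentially small residuals as in semiclassical analysis [15,16], the slow manifold iteration of [17], and the mode filters of [3].

## 2. Derivation of the amplitude equation

### 2.1 Notation

Let the real $N$-component field $\Phi(x,t)$, $x\in\mathbb R$, satisfy

$$\partial_t\Phi=\mathcal L_\mu\Phi+\mathcal N(\Phi;\mu),\qquad \mathcal L_\mu=\sum_{\alpha\le m}L_\alpha(\mu)\partial_x^\alpha .\tag{4}$$

Here $\mathcal N$ is an analytic function of $\Phi,\dots,\partial_x^m\Phi$ that vanishes to second order at zero, and everything depends analytically on $\mu$. We write $\mathcal N_j$ for the symmetric $j$-linear Taylor terms, and $L(q;\mu)=\sum L_\alpha(\mu)(iq)^\alpha$. At $\mu=\mu_c$ we assume the following.

**(H1)** The order $m\geq2$ is even, and the eigenvalues of $i^mL_m$ have negative real parts.

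**(H2)** For real $q$, the only eigenvalues of $L(q;\mu_c)$ in the closed right half plane are an algebraically simple eigenvalue $i\omega_c$ at $q_c$ and its conjugate at $-q_c$, with $(q_c,\omega_c)\ne(0,0)$. The branch $\lambda(q,\mu)$ through $i\omega_c$ has $\partial_q\lambda=0$ and $\operatorname{Re}\partial_q^2\lambda<0$ there.

The condition $\partial_q\lambda=0$ is reached by moving with the group velocity. Soft modes, hard modes and single travelling waves are all included.

Let $u(q,\mu)$ and $v(q,\mu)$ be right and left eigenvectors, with critical values $u_c,v_c$, normalised by $v^*u=v_c^*u=1$. For a profile $U=\sum U_ne^{in\theta}$ put $\ell U=v_c^*U_1$. Let $P$ be the spectral projection of

$$\mathcal M=\omega_c\partial_\theta-\mathcal L_{\mu_c}(q_c\partial_\theta)$$

onto its kernel, which by (H2) is spanned by $u_ce^{i\theta}$ and its conjugate. Set $Q=1-P$ and $\mathcal R=\mathcal M^{-1}Q$.

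The cubic coefficient is

$$\rho_3(q,\mu)=v^*\big[2\mathcal N_2(\psi,V)+\mathcal N_3(\psi,\psi,\psi)\big]_1,\qquad \psi=ue^{i\theta}+\text{c.c.}\tag{5}$$

In this formula $\partial_x=q\partial_\theta$, and $V$ solves $(\operatorname{Im}\lambda\,\partial_\theta-\mathcal L_\mu)V=\mathcal N_2(\psi,\psi)$ with harmonics $0,\pm2$. As in [1] we unfold by $\mu=\mu_c+\varepsilon\mu^{(1)}+\varepsilon^2\mu^{(2)}$, with $\mu^{(1)}$ tangent to the threshold.

**(H3)** At the critical point $\rho_3=i\beta$ and $\mu^{(1)}\partial_\mu\lambda=i\omega_1$, with $\beta,\omega_1$ real.

Throughout, $\nu=\varepsilon^{1/2}$.

### 2.2 Weakly nonlinear analysis

We look for $\Phi=U(\theta,Y,T)$ with the variables (2). Then $\partial_x$ acts as

$$\mathcal D=q_c\partial_\theta+\varepsilon(k\partial_\theta+\partial_\xi),\qquad\partial_\xi=\varepsilon\partial_Y,$$

and (4) follows from

$$\begin{gathered}\mathcal MU+\varepsilon^2\partial_TU=\mathcal G,\\ \mathcal G=[\mathcal L_\mu(\mathcal D)-\mathcal L_{\mu_c}(q_c\partial_\theta)]U+\mathcal N(U;\mu)-\varepsilon\,\partial_T\Theta\,\partial_\theta U .\end{gathered}\tag{6}$$

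Write $U=\nu\Psi+W$, where $\Psi=au_ce^{i\theta}+\text{c.c.}$ and $PW=0$. Expand $W=\sum_{j\ge2}\nu^jW_j$ and $\mathcal G=\sum_{j\ge2}\nu^j\mathcal G_j$, counting $\partial_\xi$ as order one for the moment. The term $\mathcal G_j$ involves only $W_l$ with $l<j$, so the $Q$ part of (6) is the recursion

$$W_j=\mathcal R(\mathcal G_j-\partial_TW_{j-4}),\tag{7}$$

in which the last term is absent for $j\le5$. The $P$ part is $\nu^5\partial_Ta=\ell\mathcal G$.

By induction, $\mathcal G_j$ contains only harmonics $n\equiv j \pmod 2$ with $|n|\le j$. Hence $\ell\mathcal G_j=0$ for even $j$. At third order, (H2) and (H3) give

$$\ell\mathcal G_3=i\,(\omega_1+\beta|a|^2-\partial_T\Theta)\,a .\tag{8}$$

This is the term that obstructs the expansion in [1]. The phase equation in (3) removes it identically.

On the $n$-th harmonic, $\mathcal D=inq_c+\varepsilon(\partial_\xi+ink)$, and the bracket obeys the Leibniz rule for products of harmonics. So $\ell\mathcal G_5$ is a polynomial in $a$, its covariant derivatives with $\nabla=\partial_\xi+ik$, and their conjugates. Each monomial has one more factor $a$ than $\bar a$. Its weight is at most five, a field counting one and a derivative two. Therefore

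$$\ell\mathcal G_5=\eta a+ic\nabla a+D\nabla^2a+r|a|^2a+s|a|^4a+ig|a|^2\nabla a+id\,a^2\overline{\nabla a}\tag{9}$$

with complex constants. If $\beta=\omega_1=0$ we may take $\Theta=0$, and (9) gives (1). In general, substituting $\partial_\xi=\varepsilon\partial_Y$ gives (3) at leading order, with $\Delta=g-d$.

The next order matters too, because $\Theta$ is divided by $\varepsilon$ in (2). For fields independent of $Y$, the recursion (7) with $\partial_Ta=Ha$ yields $\ell\mathcal G_7=H_1(k,|a|^2)a$, where $H_1$ is a polynomial. Thus $\partial_Ta=Ha+\varepsilon S+\cdots$, with

$$S=iD(2k\,\partial_Ya+a\,\partial_Yk)+i(c+g|a|^2)\partial_Ya+id\,a^2\partial_Y\bar a+H_1a .\tag{10}$$

The corrections $\varepsilon a_1$ to $a$ and $\varepsilon\phi$ to $\Theta$ are defined by the linear system

$$\begin{aligned}\partial_Ta_1&=Ha_1+\big[2\,\partial_\varrho H\operatorname{Re}(\bar aa_1)+\partial_kH\,\partial_Y\phi\big]a+S,\\ \partial_T\phi&=2\beta\operatorname{Re}(\bar aa_1),\end{aligned}\tag{11}$$

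with zero initial values.

### 2.3 Coefficients

To identify $H$, take $a$ and $k$ independent of $Y$. Put $\varrho=|a|^2$, $q=q_c+\varepsilon k$, $\omega=\omega_c+\varepsilon(\omega_1+\beta\varrho)$ and $L=L(q;\mu)$. Let $Q_1=1-u_cv_c^*$ and $Z=(i\omega-Q_1LQ_1)^{-1}Q_1$, the inverse being taken on the range of $Q_1$. If $N_1$ is the first harmonic of the nonlinearity, $W=\mathcal R\mathcal G$ gives

$$U_1=\nu a\tilde u+ZN_1,\qquad \ell\mathcal G=\nu a\,(v_c^*L\tilde u-i\omega)+\tilde v^*N_1,$$

where $\tilde u=u_c+ZLu_c$ and $\tilde v^*=v_c^*+v_c^*LZ$.

With $\lambda$ in place of $i\omega$, these vectors would be exact eigenvectors. The quantities $i\omega-\lambda$, $Q_1Lu_c$ and $v_c^*LQ_1$ are $O(\varepsilon)$. Hence $\tilde u-u$ and $\tilde v-v$ are $O(\varepsilon^2)$, and $v_c^*L\tilde u=\lambda+O(\varepsilon^3)$. Moreover $\omega=\operatorname{Im}\lambda+\varepsilon\beta\varrho+O(\varepsilon^2)$. It follows that

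$$\frac{\ell\mathcal G}{\nu a}=\lambda(q,\mu)-i\omega+\varepsilon\varrho\,\rho_3(q,\mu)+\varepsilon^2s\varrho^2+O(\varepsilon^3),$$

with $s$ independent of $k$ and of the unfolding. Taylor expansion at the critical point gives

$$\begin{gathered}\eta=\tfrac12(\mu^{(1)}\partial_\mu)^2\lambda+\mu^{(2)}\partial_\mu\lambda,\qquad c=-\mu^{(1)}\partial_\mu\partial_q\lambda,\qquad D=-\tfrac12\partial_q^2\lambda,\\ r=\mu^{(1)}\partial_\mu\rho_3,\qquad \Delta=-\partial_q\rho_3 .\end{gathered}\tag{12}$$

The quintic coefficient follows from (7) with $a=1$, $k=0$ and $\mu=\mu_c$. Writing powers for repeated arguments,

$$\begin{aligned}W_2&=\mathcal R\,\mathcal N_2(\Psi^2),\qquad W_3=\mathcal R\big[2\mathcal N_2(\Psi,W_2)+\mathcal N_3(\Psi^3)\big],\\ W_4&=\mathcal R\big[2\mathcal N_2(\Psi,W_3)+\mathcal N_2(W_2^2)+3\mathcal N_3(\Psi^2,W_2)+\mathcal N_4(\Psi^4)-\beta\partial_\theta W_2\big],\\ s&=\ell\big[2\mathcal N_2(\Psi,W_4)+2\mathcal N_2(W_2,W_3)+3\mathcal N_3(\Psi^2,W_3)\\&\qquad+3\mathcal N_3(\Psi,W_2^2)+4\mathcal N_4(\Psi^3,W_2)+\mathcal N_5(\Psi^5)\big].\end{aligned}\tag{13}$$

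The formulas for $\eta,c,D,r$ have the same form as in [1]. The nonlinear frequency shift enters $s$ through the last term of $W_4$. The separate values of $g$ and $d$ are read off from (9) and are needed only in (10).

### 2.4 Validity

Let $\mathcal A_\sigma$ be the Banach algebra of functions $f(Y)=\int e^{ipY}d\hat f(p)$, with $\hat f$ a complex measure and

$$\|f\|_\sigma=\int e^{\sigma|p|}\,d|\hat f|(p)<\infty .$$

It contains constants as well as periodic and localised analytic functions. The abstract Cauchy–Kovalevskaya theorem [18] gives local solutions of (3) in these spaces for data of any size.

If $a,k\in C([0,T_0];\mathcal A_{2\sigma})$, then (11) is solvable on all of $[0,T_0]$ at any radius below $2\sigma$. Indeed, the Picard iteration for $(a_1,\partial_Y\phi)$ differentiates at most in every second step. Its $n$-th term is therefore bounded by $C^nn^{(n+1)/2}/n!$, which is summable.

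**Theorem.** *Assume (H1)–(H3). Let $(a,\Theta)$ solve (3), with $\Theta$ real and $a,k\in C([0,T_0];\mathcal A_{2\sigma})$ for some $T_0>0$ and $0<\sigma\le1$. There are positive constants $C,K_0,\gamma$ such that the following holds for all small $\varepsilon$, uniformly in $x\in\mathbb R$ and $0\le t\le T_0/\varepsilon^2$.*

*(a) Equation (4) has a solution with*

$$\Big|\Phi-\varepsilon^{1/2}\big(u_c\,a\,e^{i(\theta_0+\Theta/\varepsilon+\phi)}+\text{c.c.}\big)\Big|\le C\varepsilon .\tag{14}$$

*The same bound holds for every solution whose initial value lies within $e^{-K_0/\varepsilon}$ of $\Phi(\cdot,0)$ in $C^{m+1}$.*

*(b) Suppose $\Theta(\cdot,0)=0$. Fix any real field $\varphi=\sum_n\varphi_n(Y)e^{inq_cx}$ with $\sum e^{2|n|}\|\varphi_n\|_{2\sigma}<\infty$ and $v_c^*\varphi_1=a(\cdot,0)$. If $q_c=0$, only $\varphi_0$ is present and the condition is $v_c^*\varphi_0=a(\cdot,0)$. Then the solution with initial value $\varepsilon^{1/2}\varphi$ exists up to $T_0/\varepsilon^2$, and*

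$$\Big|\Phi-\varepsilon^{1/2}\big(u_c\,a\,e^{i(\theta_0+\Theta^\varepsilon/\varepsilon)}+\text{c.c.}\big)\Big|\le C\big(\varepsilon+\varepsilon^{1/2}e^{-\gamma t}\big)\tag{15}$$

*for a real phase $\Theta^\varepsilon$ with $|\Theta^\varepsilon-\Theta|+|\partial_Y\Theta^\varepsilon-k|\le C\varepsilon^{1/2}$. Here $C$ and the bound on $\varepsilon$ may depend on $\varphi$.*

No smallness of $a$, $k$ or $T_0$ is required, and $a$ may have zeros. Nothing is assumed about the sign of $\operatorname{Re}s$ or about sideband stability. Part (b) shows that (3) governs the modulus and the local wavenumber also for unprepared initial data. The proof is given in the appendix.

## 3. Properties of the amplitude equation

In sections 3.1 and 3.2 the symbols $\eta,c,D,r,\Delta,s$ stand for their real parts, and $h=\operatorname{Re}H$. The intensity $\varrho=|a|^2$ and the wavenumber obey the closed real system

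$$\partial_T\varrho=2h(k,\varrho)\varrho,\qquad\partial_Tk=\beta\,\partial_Y\varrho .\tag{16}$$

### 3.1 Generation of wavenumber

Consider a hard mode in a system invariant under $x\to-x$. Then $\lambda$ and $\rho_3$ are even in $q$, so $c=\Delta=0$. Let $k=0$ and $\varrho=\varrho_0(Y)$ initially, and let $\varrho_{\rm loc}$ be the solution for uncoupled oscillators, obtained by keeping $k=0$. Since $k=\beta\varrho_0'T+O(T^2)$, we find

$$\varrho=\varrho_{\rm loc}\big[1-\tfrac23D\beta^2(\varrho_0')^2T^3+O(T^4)\big].$$

The secular growth found in [1] is thus a growth of the local wavenumber, and it damps the amplitude at leading order. This happens although the modulation is much longer than the diffusion length $\varepsilon^{-1}$.

### 3.2 Bifurcation scenario

Plane waves are constant solutions with $h(k,\varrho)=0$ and $\varrho>0$. Their existence is governed by the same quadratic equation as in [1], but their stability is different. A perturbation $e^{ipY}$ has the growth exponents

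$$\varrho\,\partial_\varrho h\pm\sqrt{(\varrho\,\partial_\varrho h)^2+2i\beta p\varrho\,\partial_kh}\,.$$

If $\beta p\,\partial_kh\ne0$, one of them has a positive real part, which grows like $|p|^{1/2}$. The linearisation is then ill posed in Sobolev spaces.

For $\beta\ne0$, only waves with $k=-(c+\Delta\varrho)/(2D)$ can therefore be stable within (16). This recovers the strong selection of [5]. On the selected branch

$$0=\Big(\eta+\frac{c^2}{4D}\Big)+\Big(r+\frac{c\Delta}{2D}\Big)\varrho+\Big(s+\frac{\Delta^2}{4D}\Big)\varrho^2 .$$

Its fold is the envelope of saddle-node lines computed in [1]. Its last coefficient changes sign at the codimension three point $\Delta^2=-4Ds$ found there.

### 3.3 Limits of the approximation

Consider $\Phi=(\operatorname{Re}B,\operatorname{Im}B)$ with

$$\partial_tB=(1+i)\partial_x^2B+\big(i+\varepsilon^2+i|B|^2-|B|^4+\zeta|B|^6\big)B,\qquad \zeta\in\mathbb R .$$

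It satisfies (H1)–(H3) with $\beta=1$, and (3) has the solution $a=1$, $\Theta=T$.

Here $S=\zeta$, and (11) gives $\phi=\zeta\,[T/2-(1-e^{-4T})/8]$. The seventh order term shifts the phase by an amount of order one. Hence no equation built only from the Taylor terms up to fifth order can give a pointwise bound like (14) in general. This includes the cubic–quintic complex Ginzburg–Landau equation.

The exponential neighbourhood in part (a) is optimal up to the value of $K_0$. Take $\zeta=0$ and put $B=\nu e^{i(1+\varepsilon)t}\tilde B(y,\tau)$, with $y=\nu x$ and $\tau=\varepsilon t$. Then

$$\partial_\tau\tilde B=(1+i)\partial_y^2\tilde B+i(|\tilde B|^2-1)\tilde B+\varepsilon(1-|\tilde B|^4)\tilde B .$$

Restrict to even periodic functions with wavenumbers $p\in\mathbb Z/\sqrt2$. At $\varepsilon=0$ the equilibrium $\tilde B=1$ has eigenvalues $-p^2\pm\sqrt{p^2(2-p^2)}$. Exactly one of them is unstable, namely $(\sqrt3-1)/2>1/3$, and its eigenfunction changes the modulus.

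The strong unstable manifold [19] has a size uniform in small $\varepsilon$. On it there is an orbit that starts within $Ce^{-T_0/(3\varepsilon)}$ of $1$, and whose modulus differs from $1$ by a fixed amount at $\tau=T_0/\varepsilon$. This orbit violates (14).

## 4. Conclusion

A systematic amplitude equation exists at the transition from sub- to supercriticality for every single-mode instability satisfying (H1)–(H3), including the oscillatory case left open in [1]. It is local, its coefficients are given by (12) and (13), and it is valid on any compact interval of analytic existence.

The result concerns analytic modulations on the length $\varepsilon^{-2}$ and does not cover counterpropagating critical waves. For $\beta=0$ it remains true, but modulations on the shorter length $\varepsilon^{-1}$ are then the subject of [1,7,8].

## Appendix. Proof of the theorem

We first show that errors grow at most like $e^{\Gamma\varepsilon t}$. We then construct an approximate solution whose residual is small enough to beat this growth for any given $T_0$.

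### A.1 Two stability estimates

**Lemma 1.** *Let $\varsigma(T)=\varsigma_0-\kappa T$ with $\kappa=\varsigma_0/(2T_0)$. Let $e=(e_1,e_2)$ be $C^1$ in $T$ with values in $\mathcal A_{\varsigma'}$ for some $\varsigma'>\varsigma_0$. Suppose that, on an initial subinterval of $[0,T_0]$ and in the norm of radius $\varsigma(T)$,*

$$\|\partial_Te_1\|\le C(\|e\|+\delta+\varepsilon\|\partial_Ye\|),\qquad \|\partial_Te_2\|\le C(\|e\|+\delta+\|\partial_Ye_1\|).$$

*Then $\|e(T)\|\le C'(\|e(0)\|+\delta)$ there, for small $\varepsilon$.*

*Proof.* Let $E=M_1\|e_1\|+\|e_2\|$ with $M_1=1+2C/\kappa$. The derivative of $\|f\|_\varsigma$ with respect to $\varsigma$ is $\|\partial_Yf\|_\varsigma$. So the upper Dini derivative of $E$ is at most

$$(C-\kappa M_1+CM_1\varepsilon)\|\partial_Ye_1\|+(CM_1\varepsilon-\kappa)\|\partial_Ye_2\|+C''(E+\delta).$$

The first two coefficients are negative for small $\varepsilon$, and Gronwall's inequality applies. ∎

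Let $X=C^{1/2}$ and $X^1=C^{m+1/2}$ be the Hölder spaces of bounded functions of $x$.

**Lemma 2.** *Let a real field $\Phi_a$ satisfy (4) for $t\geq t_0$ up to a residual of $X$-norm at most $\delta$, with $\|\Phi_a\|_{C^{m+1}}\le R_1\nu$. Put $\alpha=\nu$. One may put $\alpha=\varepsilon$ if in addition*

$$\begin{gathered}\Phi_a=\nu(Au_ce^{i\theta_0}+\text{c.c.})+\tilde\Phi,\\ |A|\le R_1,\qquad\|\tilde\Phi\|_{C^{m+1}}\le R_1\varepsilon,\qquad\|\partial_tA\|_{C^1}+\|\partial_xA\|_{C^m}\le\nu .\end{gathered}\tag{A1}$$

*There is $\Gamma\geq1$, depending only on $R_1$ and the system, such that for small $\varepsilon$ the solution $\Phi=\Phi_a+V$ exists and obeys*

$$\|V(t)\|_{X^1}\le\Gamma\big(\|V(t_0)\|_{X^1}+\delta/\varepsilon\big)e^{\Gamma\alpha(t-t_0)}$$

*as long as the right side is at most $\varepsilon^2$.*

*Proof.* Take $t_0=0$ and $\mathcal L=\mathcal L_{\mu_c}$. Let $E_\pm(q)$ be the spectral projection for the critical eigenvalue $\lambda_\pm(q)$ near $\pm q_c$, multiplied by a smooth cutoff equal to one near $\pm q_c$. Put $E_c=E_++E_-$ and $E_s=1-E_c$. For some $c_0>0$,

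$$\begin{gathered}\|e^{t\mathcal L}E_c\|_{X\to X^1}\le C,\qquad\|e^{t\mathcal L}E_s\|_{X^1\to X^1}\le Ce^{-c_0t},\\ \Big\|\int_0^te^{(t-t')\mathcal L}E_sf\,dt'\Big\|_{X^1}\le C\sup_{t'\le t}\|f\|_X .\end{gathered}\tag{A2}$$

These are standard multiplier bounds. By (H2), the symbols $e^{t\lambda_\pm}E_\pm$ and their $q$-derivatives have $L^2$ norms $O((1+t)^{-1/4})$ and $O((1+t)^{1/4})$, so their kernels are bounded in $L^1$. By (H1) and (H2), the kernel of $e^{t\mathcal L}E_s$ on the $j$-th dyadic block has $L^1$ norm at most $Ce^{-c_02^{mj}t}$. The Littlewood–Paley description of Hölder spaces [20] gives the other two bounds.

By (A2) and contraction, small data give a unique small solution on a unit time interval, of size $C(\|V(0)\|_{X^1}+\delta)$. It therefore suffices to prove the estimate while $\Sigma(t)=\sup_{t'\le t}\|V\|_{X^1}\le\varepsilon$. In that range $(\partial_t-\mathcal L)V=O(\nu\Sigma+\delta)$ in $X$, and (A2) with Gronwall's inequality settles the case $\alpha=\nu$. It also gives

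$$\|E_sV(t)\|_{X^1}\le Ce^{-c_0t}\|V(0)\|_{X^1}+C(\nu\Sigma+\delta).\tag{A3}$$

Under (A1) we have more precisely

$$(\partial_t-\mathcal L)V=\nu\mathcal BV+O(\varepsilon\Sigma+\delta),\qquad\mathcal B=Ae^{i\theta_0}b_+(\partial_x)+\bar Ae^{-i\theta_0}b_-(\partial_x),$$

where $b_\pm$ are constant coefficient operators of order at most $m$. Define Fourier multipliers by

$$t_\pm(q)=\sum_{l=\pm}\big(\pm i\omega_c+\lambda_l(q)-L(q\pm q_c;\mu_c)\big)^{-1}b_\pm(iq)E_l(q).$$

The inverses exist for a narrow cutoff, because $in\omega_c-L(nq_c;\mu_c)$ is invertible for $n=0,\pm2$. The operator $\mathcal T=Ae^{i\theta_0}t_++\bar Ae^{-i\theta_0}t_-$ is bounded from $X$ to $X^1$, and

$$\partial_t\mathcal T+\mathcal T\mathcal L-\mathcal L\mathcal T=\mathcal BE_c+O(\nu).$$

The remainder consists of the terms containing derivatives of $A$. Hence $\tilde V=V-\nu\mathcal TV$ obeys

$$(\partial_t-\mathcal L)\tilde V=\nu\mathcal BE_sV+O(\varepsilon\Sigma+\delta).$$

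Apply $E_c$, use (A2) and (A3), and write $V=E_c\tilde V+\nu E_c\mathcal TV+E_sV$. This gives

$$\Sigma(t)\le C(\|V(0)\|_{X^1}+\delta)+C\int_0^t(\varepsilon\Sigma+\delta)\,dt',$$

and Gronwall's inequality completes the proof. ∎

### A.2 Elimination of the non-critical part

Put $R=1+\sup_T(\|a\|_\sigma+\|k\|_\sigma)$. We use three large constants. The constant $K\geq1$ is fixed in A.4. The constants $M\ge1$ and $\Lambda\ge e$ are chosen after $K$, and $\varepsilon$ is chosen last. Implied constants may depend on $K,M,\Lambda$. They do not depend on $\varepsilon$, on the iteration index, or on the radius $\varsigma\in[0,\sigma]$.

Let $\Pi$ be the Fourier cutoff to $|p|\le K/\varepsilon$, and $\Pi'$ the cutoff to $|n|,|p|\le7K/\varepsilon$. Replace $\bar a$ by an independent variable $b$. Consider complex triples $z=(a,b,k)$ in which $a,b$ have frequencies $|p|\le K/\varepsilon$ and $k$ has frequencies $|p|\le2K/\varepsilon$. We use the norms

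$$\begin{gathered}|z|=\max(\|a\|_\varsigma,\|b\|_\varsigma,\|k\|_\varsigma/M),\\ \|U\|=\sum_n\Lambda^{|n|}\|U_n\|_\varsigma,\qquad\|U\|_+=\sum_n\Lambda^{|n|}(1+|n|)^{m'}\|U_n\|_\varsigma,\end{gathered}$$

with $m'=m$ if $q_c\ne0$ and $m'=1$ if $q_c=0$. The second is an algebra norm. By (H1) and (H2),

$$\|\mathcal MU\|\le C\|U\|_+,\qquad\|\mathcal RG\|_+\le C_0\|G\|,$$

where $C_0$ depends only on the system.

Let $|z|<R+2$ and $U=\Pi'U$. On the $n$-th harmonic, $\mathcal D-inq_c$ has norm $O(\varepsilon(1+|n|))$ on functions with frequencies $O(1/\varepsilon)$. Since $\varepsilon|n|\le7K$, in both cases

$$\|(\mathcal D^\alpha-(q_c\partial_\theta)^\alpha)U\|\le C\varepsilon\|U\|_+,\qquad\alpha\le m .$$

Insert $\partial_T\Theta=\omega_1+\beta ab$ in (6). For $W=\Pi'W$ with $\|W\|_+<\nu$, the map $\mathcal G(z,W)$ is then holomorphic, has size $O(\varepsilon)$, and has Lipschitz constant $O(\nu)$ in $W$.

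The operator $\partial_\xi$ is bounded on these functions, so the expansions of section 2.2 hold with remainders in these norms. The polynomials $W_2,\dots,W_6$ have frequencies at most $6K/\varepsilon$ and are unaffected by $\Pi'$.

With $\ell_+=\ell$ and $\ell_-U=\bar v_c^{\,*}U_{-1}$, define

$$F(z,W)=\big(\nu^{-5}\Pi\ell_+\mathcal G,\ \nu^{-5}\Pi\ell_-\mathcal G,\ \beta\partial_Y(ab)\big),\qquad w_0=\nu^2W_2+\nu^3W_3+\nu^4W_4 .$$

If $\|W-w_0\|_+=O(\nu^5)$, then (8) and parity give

$$\begin{gathered}F_a=\Pi\ell\mathcal G_5+O(\nu),\qquad F_b=\Pi\ell_-\mathcal G_5+O(\nu),\\ |F|\le C+\frac{2|\beta|K(R+2)^2}{\varepsilon M}.\end{gathered}\tag{A4}$$

Let $J=\lceil K/\varepsilon\rceil$, and let $\mathcal O_j$ be the ball $|z|<R+2-j/J$. Define

$$w_{j+1}(z)=\mathcal R\big[\Pi'\mathcal G(z,w_j)-\varepsilon^2w_j'(z)F(z,w_j)\big],\qquad\delta_j=\sup_{\mathcal O_j}\|w_{j+1}-w_j\|_+ ,$$

where $w_j'$ is the derivative with respect to $z$.

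We claim that $\delta_j\le Ce^{-j}\nu^5$ for $j\le J$. Since $W_2$ does not depend on $k$, we have $w_0'F=O(\nu^2+\nu^3/\varepsilon)$. Hence $\delta_0=O(\nu^5)$.

Suppose $\delta_i\le e^{-i}\delta_0$ for $i\le j$. Then $w_j$ and $w_{j+1}$ lie within $2\delta_0$ of $w_0$, so (A4) applies to both. On $\mathcal O_{j+1}$, Cauchy's estimate gives

$$\|w_{j+1}'-w_j'\|\le J\delta_j,\qquad\|w_j'\|\le C\varepsilon+2J\delta_0=O(\varepsilon).$$

The difference $w_{j+2}-w_{j+1}$ is $\mathcal R$ applied to

$$\Pi'[\mathcal G(w_{j+1})-\mathcal G(w_j)]-\varepsilon^2(w_{j+1}'-w_j')F(w_{j+1})-\varepsilon^2w_j'[F(w_{j+1})-F(w_j)].$$

The first term is $O(\nu\delta_j)$. The third is $O(\varepsilon\delta_j)$, because $F$ has Lipschitz constant $O(\nu^{-4})$ in $W$. The second is bounded by (A4) and $J\le2K/\varepsilon$. Altogether

$$\delta_{j+1}\le\big[C\nu+4C_0|\beta|K^2(R+2)^2/M\big]\delta_j .$$

Choose $M$ so that the second summand is at most $1/4$. For small $\varepsilon$ the bracket is below $1/e$, which proves the claim.

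Put $w=w_J$. On $\mathcal O_J$, which has radius $R+1$,

$$\|w-w_0\|_+=O(\nu^5),\qquad\|w_{J+1}-w\|_+=O(e^{-K/\varepsilon}).\tag{A5}$$

The formulas defining $w$ do not depend on $\varsigma$, and they commute with complex conjugation.

### A.3 The approximate solution

From now on $z=(a,\bar a,k)$ denotes the given solution of (3). Let $z^\varepsilon$ solve the ordinary differential equation

$$\partial_Tz^\varepsilon=F(z^\varepsilon,w(z^\varepsilon))\tag{A6}$$

with real data, meaning $b=\bar a$ and $k$ real, such that $\|z^\varepsilon(0)-z(0)\|_\sigma=O(\nu)$. It stays real.

Every monomial of $\ell\mathcal G_5-Ha$ contains a derivative $\partial_\xi$. So (A4) gives

$$\partial_Ta^\varepsilon=\Pi\big[H(k^\varepsilon,|a^\varepsilon|^2)a^\varepsilon\big]+O(\nu+\varepsilon\|\partial_Yz^\varepsilon\|).$$

The term $(1-\Pi)(Ha)$ is exponentially small, since $z$ is bounded at radius $2\sigma$. Also $\partial_T(k^\varepsilon-k)=\beta\partial_Y(|a^\varepsilon|^2-|a|^2)$.

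Thus, as long as $\|z^\varepsilon-z\|\le1/2$, Lemma 1 applies with $\varsigma_0=\sigma$ and $\delta=\nu$. Here $e_1$ is the amplitude error and $e_2$ the wavenumber error. By continuation $z^\varepsilon$ exists on $[0,T_0]$, and

$$\sup_T\|z^\varepsilon-z\|_{\sigma/2}=O(\nu).\tag{A7}$$

Choose $\Theta^\varepsilon$ with $\partial_Y\Theta^\varepsilon=k^\varepsilon$ and $\partial_T\Theta^\varepsilon=\omega_1+\beta|a^\varepsilon|^2$. These conditions are compatible by (A6). Let $\Phi_a$ be the profile $U=\nu\Psi+w(z^\varepsilon)$ evaluated at $\theta=\theta_0+\Theta^\varepsilon/\varepsilon$. Its residual in (6) is exactly

$$\mathcal M(w-w_{J+1})-(1-\Pi)P\mathcal G-(1-\Pi')Q\mathcal G .$$

The $C^1$ norm in $x$ of a profile $G$ is at most $C\sum_n\int(1+|n|+|p|)\,d|\hat G_n|$. Using (A5) and the exponential weights at radius $\sigma/2$, we find that $\Phi_a$ has a residual

$$\delta=O(e^{-\sigma K/(4\varepsilon)})\quad\text{in }X.\tag{A8}$$

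### A.4 Proof of part (a)

The field $\Phi_a$ has the form (A1) with $A=a^\varepsilon e^{i\Theta^\varepsilon/\varepsilon}$, whose derivatives are $O(\varepsilon)$. The remainder is $\varepsilon W_2+O(\nu^3)$. Here $W_2$ is a fixed quadratic expression in $a^\varepsilon,\bar a^\varepsilon$, and $|a^\varepsilon|\le R$. Since $\mathcal D=q_c\partial_\theta+O(\varepsilon)$, the hypotheses of Lemma 2 hold for small $\varepsilon$ with an $R_1$ that depends on $R$ only.

In particular, $\Gamma$ is independent of $K$. We can now fix

$$K=4(\Gamma T_0+2)/\sigma,\qquad K_0=\Gamma T_0+1 .$$

By (A8) and Lemma 2, every solution starting within $e^{-K_0/\varepsilon}$ of $\Phi_a(0)$ stays within $O(e^{-1/\varepsilon})$ of $\Phi_a$ up to $T_0/\varepsilon^2$.

It remains to identify the phase. Take $z^\varepsilon(0)=\Pi z(0)$ and

$$\Theta^\varepsilon(0)=\Theta(0)-\partial_Y^{-1}(1-\Pi)k(0).$$

The last term is uniformly exponentially small. We work at radii at most $\sigma/4$. By (A7), all $Y$-derivatives of $z^\varepsilon$ are bounded there, and hence so is $\partial_Tz^\varepsilon$.

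Cauchy's estimate for $w-\nu^2W_2=O(\nu^3)$ gives $\partial_Tw=\nu^2\partial_TW_2+O(\nu^3)$. By (A5),

$$w=\mathcal R\Pi'\mathcal G(z^\varepsilon,w)-\nu^6\mathcal R\,\partial_TW_2+O(\nu^7).$$

In $\partial_TW_2$ we may use $\partial_Ta^\varepsilon=\Pi(Ha^\varepsilon)+O(\nu)$. Because $\mathcal G$ has Lipschitz constant $O(\nu)$, it follows that $w=\sum_{j=2}^6\nu^jW_j+O(\nu^7)$. Consequently

$$\ell\mathcal G=\nu^5\ell\mathcal G_5+\nu^7\ell\mathcal G_7+O(\nu^8).$$

Dropping $\Pi$ now costs an exponentially small error, and each $\partial_\xi$ gains a factor $\varepsilon$. Therefore

$$\partial_Ta^\varepsilon=H(k^\varepsilon,|a^\varepsilon|^2)a^\varepsilon+\varepsilon S(z^\varepsilon)+O(\nu^3).$$

By (A7), $S(z^\varepsilon)=S(z)+O(\nu)$. Put $z_1=(a_1,\bar a_1,\partial_Y\phi)$. By (11), the difference $z^\varepsilon-z-\varepsilon z_1$ satisfies Lemma 1 with $\varsigma_0=\sigma/4$ and $\delta=\nu^3$, so it is $O(\nu^3)$. Integrating the phase equation gives

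$$\Theta^\varepsilon/\varepsilon=\Theta/\varepsilon+\phi+O(\nu)$$

uniformly. Together with $a^\varepsilon=a+O(\nu)$ and $w=O(\varepsilon)$, this proves (14). ∎

### A.5 Proof of part (b)

We match the given initial value to one of the fields $\Phi_a$ plus a decaying transient.

Consider fields $V=\sum V_n(Y)e^{inq_cx}$, keeping only $n=0$ if $q_c=0$, with the norm

$$\|V\|_\sharp=\sum_ne^{|n|}(1+|n|)^m\|V_n\|_\sigma .$$

Let $\mathcal L_0$ act on $V_n$ by $L(nq_c;\mu_c)$. Let $P_0$ be its spectral projection onto the critical fields $a_0u_ce^{iq_cx}+b_0\bar u_ce^{-iq_cx}$, and put $Q_0=1-P_0$. For some $\gamma>0$, the operator $e^{t\mathcal L_0}Q_0$ is bounded by $Ce^{-2\gamma(1+|n|)^mt}$ on the $n$-th coefficient. Put $t_1=K/(\gamma\varepsilon)$.

Let $y=\Pi y$ range over a small fixed complex ball around $\Pi\varphi$, and let $(a_0,b_0)$ be the coefficients of $P_0y$. Solve (A6) with data $(a_0,b_0,0)$ and $\Theta^\varepsilon(0)=0$ for $0\le t\le t_1$. On this interval the amplitudes change by $O(\varepsilon)$, and

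$$\|k^\varepsilon\|_\sigma\le2|\beta|K^2R^2/\gamma,\qquad\|\Theta^\varepsilon/\varepsilon\|_\sigma\le\Lambda_0:=K(|\omega_1|+|\beta|R^2)/\gamma .$$

For $M$ large enough, the solution thus stays in $\mathcal O_J$ at the full radius $\sigma$.

Take $\Lambda=e^{\Lambda_0+2}$. After substitution of the phase, the $n$-th harmonic of $U$ and its first $m$ derivatives in $x$ are $O(\nu e^{-2|n|})$ in $\mathcal A_\sigma$. The field $\Phi_a$ depends holomorphically on $y$, and $\Phi_a(0)=\nu P_0y+O(\varepsilon)$ in $\|\cdot\|_\sharp$.

Set $\mathcal H(V)=(\mathcal L_\mu-\mathcal L_0)V+\mathcal N(\Phi_a+V)-\mathcal N(\Phi_a)$, and consider

$$V(t)=\nu e^{t\mathcal L_0}Q_0y+\int_0^te^{(t-t')\mathcal L_0}Q_0\Pi\mathcal H\,dt'-\int_t^{t_1}e^{(t-t')\mathcal L_0}P_0\Pi\mathcal H\,dt'.$$

Use the norm $\|\cdot\|_\sharp$ with $\|V_n\|_\sigma$ replaced by $\sup_te^{\gamma t}\|V_n(t)\|_\sigma$. We have $\mathcal H(0)=0$. On fields $V=\Pi V$ of size $O(\nu)$, the map $\mathcal H$ has Lipschitz constant $O(\nu)$ into the same norm without the factor $(1+|n|)^m$. The integrals restore that factor.

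Contraction therefore gives a solution $V=O(\nu e^{-\gamma t})$, holomorphic in $y$, with $V(0)=\nu Q_0y+O(\varepsilon)$. Hence

$$\nu^{-1}\Pi(\Phi_a+V)(0)=y+O(\nu).$$

By Cauchy's estimate the remainder has Lipschitz constant $O(\nu)$ on the ball of half the radius. So there is a unique $y$ in that ball for which the left side equals $\Pi\varphi$, and $y=\Pi\varphi+O(\nu)$. By uniqueness $y$ is real. Section A.3 applies to the corresponding $z^\varepsilon$ on all of $[0,T_0]$.

The initial value of $\Phi_a+V$ differs from $\nu\varphi$ only by a term in the range of $1-\Pi$ that is bounded in $\|\cdot\|_\sharp$. Its residual differs from that of $\Phi_a$ by $(1-\Pi)\mathcal H$. These two errors are $O(e^{-\sigma K/(2\varepsilon)})$, in $X^1$ and $X$ respectively.

Apply Lemma 2 with $\alpha=\nu$ to $\Phi_a+V$ on $[0,t_1]$. The amplification is only $e^{C/\nu}$, and $V(t_1)=O(e^{-K/\varepsilon})$. Therefore

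$$\|\Phi(t_1)-\Phi_a(t_1)\|_{X^1}\le e^{-K_0/\varepsilon}$$

for small $\varepsilon$. From $t_1$ onwards, apply Lemma 2 with $\alpha=\varepsilon$ to $\Phi_a$, as in A.4. Then (A7), $w=O(\varepsilon)$ and the decay of $V$ give (15). The bounds on $\Theta^\varepsilon$ follow from (A7) and the phase equation. ∎
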